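\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm{d}x}

\title[A short proof of simultaneous recovery]{A short proof of simultaneous recovery for a semilinear elliptic equation with piecewise analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrach and Lin showed that the local Dirichlet-to-Neumann operator of a semilinear elliptic equation with piecewise analytic coefficients determines the diffusion, the nonlinear absorption and a cavity. We give a short, self-contained proof that needs neither higher order linearization nor the Kohn--Vogelius theorem. One approximation lemma identifies both coefficients, and the maximum principle identifies the cavity.
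\end{abstract}

\maketitle

\section{Introduction}

This note concerns an inverse boundary value problem for a semilinear elliptic equation whose coefficients may jump. Nonlinear problems of this kind are usually approached by linearization. Isakov \cite{Isa93} observed, for parabolic equations, that differentiating the nonlinear Dirichlet-to-Neumann (DN) operator produces the DN operator of a linear equation. The elliptic case was taken up in \cite{IS94}.

Higher order linearization, in which the measurements are differentiated with respect to several small parameters, originates in \cite{KLU18} and was brought to elliptic equations in \cite{FO20,LLLS21a}. When the principal part is the Laplacian, it gives uniqueness from partial data \cite{KU20a,LLLS21b}, even in the presence of an unknown cavity \cite{KU20b,LLLS21b}.

For linear equations with piecewise analytic coefficients, the basic uniqueness theorem is due to Kohn and Vogelius \cite{KV85}. A later approach combines monotonicity inequalities with localized potentials \cite{Geb08,HU13,HPS19}. Among related results, \cite{Yan21} recovers a piecewise constant conductivity together with an obstacle, and \cite{BLU26} proves density of products of solutions by microlocal methods when the background is analytic throughout.

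The model is as follows. Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain, let $D\Subset\Omega$ be a possibly empty cavity, and put $M:=\Omega\setminus\overline D$. For small $f$ we consider
\begin{equation}\label{eq:main}
\begin{cases}
-\nabla\cdot(\sigma\nabla u)+a(x,u)=0&\text{in }M,\\
u=0&\text{on }\p D,\\
u=f&\text{on }\p\Omega.
\end{cases}
\end{equation}
The data $f$ are supported in an open set $\Gamma\subseteq\p\Omega$, and the flux $\sigma\p_\nu u$ is measured on $\Gamma$. The question is whether these measurements determine $\sigma$, $a$ and $D$.

Harrach and Lin \cite{HL23} showed that they do when the coefficients are piecewise analytic. Their proof quotes the Kohn--Vogelius theorem for $\sigma$. It recovers $a$ by induction, using Fr\'echet derivatives of all orders, a higher order chain rule, a range inclusion criterion and the local definiteness theorem of \cite{HU13}. It also relies on an estimate from \cite{LV00} for the forward problem and on a topological lemma from \cite{LLLS21b} for the cavity.

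We prove the same theorem from textbook elliptic theory. Three observations make the proof short.
\begin{itemize}
\item[(1)] Only the first Taylor coefficient at which two nonlinearities differ matters, and it can be read off along a single ray $t\mapsto tf$. No higher derivatives and no induction are needed.
\item[(2)] Dirichlet's principle with a cut-off competitor gives an inequality for $\sigma-\tilde\sigma$, even if the cavities differ. It has the same form as the inequality for $a-\tilde a$, so one approximation lemma settles both. This replaces the Kohn--Vogelius theorem, and also its version with cavities, which is only indicated in \cite{HL23}.
\item[(3)] Unique continuation and local definiteness both follow by looking at one smooth boundary point of a zero set.
\end{itemize}

Several ideas are borrowed. Playing a local sign against localized solutions is the strategy of \cite{Geb08,HU13,HL23}, and Lemma~\ref{lem:interface}(b) is a form of \cite[Appendix~A]{HU13}. Continuation across an interface as in Lemma~\ref{lem:interface}(a) is standard, see e.g.\ \cite[Appendix~A.2]{Car26}. Lemma~\ref{lem:runge} is a Runge theorem proved by the duality argument of \cite{Lax56}. Runge approximation was already used in \cite{KV85}, and it is linked to localized potentials in \cite[Section~4.2]{HPS19}. Small-amplitude expansions appear in \cite{KN02}. The use of a positive solution, as a weight and to detect the cavity, follows \cite{LLLS21b,KU20b,HL23}.

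Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs.

\section{The main results}\label{sec:results}

Functions are real valued, ``analytic'' means real-analytic, and a domain is a nonempty connected open set. We first spell out piecewise analyticity in a form suited to every dimension.

Call a closed set $\Sigma\subset\R^n$ \emph{thin} if it has measure zero and $G\setminus\Sigma$ is connected for every domain $G$. An \emph{interface} is a closed set $S\subset\R^n$ that is a smooth embedded hypersurface outside a thin set. A bounded function on an open set $O$ is \emph{piecewise analytic} if there is an interface $S$ such that its restriction to each component $\omega$ of $O\setminus S$ extends analytically to a neighborhood of $\overline\omega$.

The union of two interfaces $S,\tilde S$ is an interface. Indeed, away from their thin sets, $S\cup\tilde S$ is a hypersurface except on the relative boundary of $S\cap\tilde S$ in $S$. That set is relatively closed and nowhere dense in $S$, so removing it disconnects nothing. In particular, differences of piecewise analytic functions are piecewise analytic.

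This class contains the one of \cite[Section~3]{KV85}, which is used in \cite{HL23}: take for $S$ the union of the cell boundaries, whose corners form a thin set. In higher dimensions the edges of the cells may be any closed null set of topological dimension at most $n-2$, since such sets are thin \cite[Chapter~IV]{HW41}.

\begin{assum}\label{assum}
The set $\Omega\subset\R^n$, $n\geq2$, is a bounded domain with smooth boundary. The set $D\Subset\Omega$ is open, possibly empty, with smooth boundary, and $M=\Omega\setminus\overline D$ is connected. The coefficient $\sigma\in L^\infty(M)$ has positive essential infimum, and
\[
a(x,y)=\sum_{k\ge2}a_k(x)\frac{y^k}{k!},\qquad \sup_{k\ge2}\norm{a_k}_{L^\infty(M)}<\infty .
\]
Each of $\sigma,a_2,a_3,\dots$ is piecewise analytic in $M$, with its own interface.
\end{assum}

Let $X:=H^{1/2}(\p\Omega)\cap L^\infty(\p\Omega)$, and write $\norm{\cdot}_\infty$ for $L^\infty$ norms.

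\begin{thm}[Local well-posedness]\label{thm:forward}
Under Assumption~\ref{assum} there are $\varepsilon,\delta>0$ such that, for each $f\in X$ with $\norm f_\infty<\varepsilon$, problem \eqref{eq:main} has exactly one solution $u_f\in H^1(M)$ with $\norm{u_f}_\infty<\delta$. The functions $u_f\in H^1(M)\cap L^\infty(M)$ and $\nabla\cdot(\sigma\nabla u_f)\in L^\infty(M)$ depend smoothly on $f\in X$.
\end{thm}

The DN operator $\Lambda=\Lambda_{\sigma,a,D}$ is therefore defined for small $f$ by
\begin{equation}\label{eq:DN}
\langle\Lambda(f),g\rangle=\int_M\big(\sigma\nabla u_f\cdot\nabla\phi+a(x,u_f)\phi\big)\dx ,
\end{equation}
where $\phi\in H^1(M)$ is any function with trace $g$ on $\p\Omega$ and $0$ on $\p D$.

\begin{thm}[Simultaneous recovery]\label{thm:main}
Let $(\sigma,a,D)$ and $(\tilde\sigma,\tilde a,\tilde D)$ satisfy Assumption~\ref{assum} in the same $\Omega$, and let $\Gamma\subseteq\p\Omega$ be nonempty and relatively open. Suppose that, for every $f\in C_c^\infty(\Gamma)$,
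\begin{equation}\label{eq:data}
\langle\Lambda_{\sigma,a,D}(tf),f\rangle=\langle\Lambda_{\tilde\sigma,\tilde a,\tilde D}(tf),f\rangle
\quad\text{for all sufficiently small }t>0 .
\end{equation}
Then $D=\tilde D$, and $\sigma=\tilde\sigma$ and $a=\tilde a$ for almost every $x\in M$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(a)] Condition \eqref{eq:data} holds if the two DN operators agree on $\Gamma$ for all small H\"older data supported in $\Gamma$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~2.2]{HL23}.
\item[(b)] The forward problem is posed in \cite{HL23} with data in $C^\alpha(\p\Omega)$. This space embeds in $X$ for $\alpha>1/2$. For smaller $\alpha$, an $H^1$ solution can exist only if $f$ also lies in $H^{1/2}(\p\Omega)$, so nothing is lost by working in $X$.
\end{itemize}
\end{rmk}

\section{Proofs of main results}\label{sec:proofs}

For $f\in X$, let $v_f\in H^1(M)$ solve \eqref{eq:main} with $a=0$, and put
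\[
Q(f):=\int_M\sigma|\nabla v_f|^2\dx .
\]
By Dirichlet's principle, $Q(f)$ is the least energy of an $H^1(M)$ function with the traces of $v_f$. For $r\in L^\infty(M)$, let $Tr\in H^1_0(M)$ solve $-\nabla\cdot(\sigma\nabla Tr)=r$. We use three classical facts.
\begin{itemize}
\item[(E1)] We have $\norm{v_f}_\infty\le\norm f_\infty$, and $T$ is bounded from $L^\infty(M)$ to $H^1_0(M)\cap L^\infty(M)$ \cite[Theorems~8.1, 8.16]{GT01}.
\item[(E2)] If $f$ is smooth, nonnegative and not zero, then $v_f$ is continuous on $\overline M$ and positive in $M$ \cite[Theorems~8.19, 8.29]{GT01}.
\item[(E3)] Weak solutions of $\nabla\cdot(\sigma\nabla w)=0$ are analytic in any open set where $\sigma$ is analytic and positive \cite[Theorem~8.6.1]{Hor90}.
\end{itemize}

\subsection{Local well-posedness of the forward problem}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Write $A(u):=a(\cdot,u)$. A function $u\in L^\infty(M)$ is an $H^1$ solution of \eqref{eq:main} if and only if
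\begin{equation}\label{eq:fixed}
u+TA(u)=v_f .
\end{equation}
The map $A$ is an everywhere convergent power series in the Banach algebra $L^\infty(M)$, with no constant or linear term. By the inverse function theorem, $I+TA$ maps some ball $\{\norm u_\infty<\delta\}$ diffeomorphically onto a neighborhood of $0$. With (E1), this gives existence, uniqueness and smooth dependence in $L^\infty(M)$. The remaining claims follow from $u_f=v_f-TA(u_f)$ and $\nabla\cdot(\sigma\nabla u_f)=A(u_f)$.
\end{proof}

Fix $f$ and let $t\to0$. Then $\norm{u_{tf}}_\infty=O(t)$, so $\norm{A(u_{tf})}_\infty=O(t^2)$. From \eqref{eq:fixed}, and from \eqref{eq:DN} with $\phi=v_f$, we obtain
\begin{equation}\label{eq:expansion}
\norm{u_{tf}-tv_f}_\infty=O(t^2),\qquad
\langle\Lambda(tf),f\rangle=tQ(f)+\int_MA(u_{tf})\,v_f\dx .
\end{equation}

\subsection{Unique continuation and localized potentials}

\begin{lem}\label{lem:interface}
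Let $G$ be a domain and $x_0\in G$.
\begin{itemize}
\item[(a)] Let $\sigma$ be piecewise analytic in $G$ with positive essential infimum. If $w\in H^1_{\rm loc}(G)$ solves $\nabla\cdot(\sigma\nabla w)=0$ and vanishes near $x_0$, then $w=0$.
\item[(b)] Let $q$ be piecewise analytic in $G$, vanishing near $x_0$ but not almost everywhere. Then there are a domain $U\Subset G$ containing $x_0$ and a ball $B\Subset U$ such that, for one choice of sign, $\pm q\ge0$ a.e.\ in $U$ and $\pm q>0$ a.e.\ in $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z$ stand for $w$ or $q$, and suppose that $z\ne0$. Off an interface $S$, with thin set $\Sigma$, the function $z$ is analytic (for $w$, by (E3)). Consider the largest open subset of $G$ on which $z=0$ a.e., and let $W$ be its component containing $x_0$. The connected set $G\setminus\Sigma$ meets $W$ but is not contained in it, so it contains a point $p\in\p W$. Since $z$ vanishes on $W$ but on no neighborhood of $p$, it is not analytic near $p$. Hence $p\in S$.

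Take smooth coordinates $y$ centered at $p$ in which $S=\{y_n=0\}$. Let $N$ be a small coordinate ball about $p$, with halves $N_\pm=N\cap\{\pm y_n>0\}$. One half, say $N_-$, meets $W$. By analyticity $z=0$ in $N_-$, so $N_-\subset W$, and $z$ is not identically zero in $N_+$. If $N$ is small enough, then $\sigma$ (respectively $q$) agrees on $N_+$ with a function $\sigma_+>0$ (respectively $q_+$) that is analytic in all of $N$.

(a) Since $\nabla w=0$ in $N_-$, we have $\sigma\nabla w=\sigma_+\nabla w$ in $N$. So $w$ is analytic in $N$ by (E3), a contradiction.

(b) The analytic function $q_+$ is not zero, so it does not vanish to infinite order at $p$. Let $k\ge0$ be least such that $\p_{y_n}^kq_+$ is not identically zero on $S\cap N$. By Taylor's formula, $q_+=y_n^k\,b$ with $b$ continuous and $b(p')\ne0$ for some $p'\in S\cap N$. Choose a ball $N'\subset N$ about $p'$ on which $\pm b>0$. Then $\pm q\ge0$ in the domain $W\cup N'$, and $\pm q>0$ in a ball $B\Subset N'\cap N_+$. Join $x_0$ to $B$ by a path in $W\cup N'$, and let $U$ be a small connected neighborhood of the union of this path and $\overline B$.
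\end{proof}

To treat $\Gamma$ as one more interface, fix a ball $B_0$ centered on $\Gamma$ with $B_0\cap\p\Omega\subset\Gamma$ that misses $\overline D\cup\overline{\tilde D}$. Fix $x_0\in B_0\setminus\overline\Omega$ and set $M':=M\cup B_0$. Extend $\sigma$ by $1$ and each $a_k$ by $0$ to $M'$. The extensions are piecewise analytic, as one sees by adding $\p\Omega$ to their interfaces. Put
\[
\V:=\{v_f:\ f\in C_c^\infty(\Gamma)\},\qquad \norm v_E^2:=\int_E\big(v^2+|\nabla v|^2\big)\dx .
\]

\begin{lem}\label{lem:runge}
Let $U\subseteq M'$ be a domain containing $x_0$, let $B\Subset U\cap M$ be a ball, and let $h\in\V$. Then there are $v_j\in\V$ with
\[
\norm{v_j-h}_B\to0\qquad\text{and}\qquad\norm{v_j}_{M\setminus U}\to0 .
\]
\end{lem}

\begin{proof}
Let $E=B\cup(M\setminus U)$, and take $\eta\in C_c^\infty(U\cap M)$ with $\eta=1$ on $B$. We must approximate $\eta h$ by elements of $\V$ in $\norm\cdot_E$. By the Hahn--Banach theorem it suffices to show that $\ell(\eta h)=0$ whenever a functional
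\[
\ell(\phi)=\int_E(F_0\phi+F\cdot\nabla\phi)\dx,\qquad (F_0,F)\in L^2(E)^{1+n},
\]
vanishes on $\V$. Let $w\in H^1_0(M)$ solve
\[
\int_M\sigma\nabla w\cdot\nabla\phi\dx=\ell(\phi)\qquad\text{for all }\phi\in H^1_0(M).
\]
This identity also holds for $\phi\in\V$, where both sides are zero. It therefore holds for all $\phi\in C_c^\infty(M')$, because $\phi|_M\in H^1_0(M)+\V$. So the zero extension of $w$ solves $\nabla\cdot(\sigma\nabla w)=0$ in the domain $U\setminus\overline B$. It vanishes near $x_0$, and hence in all of $U\setminus\overline B$ by Lemma~\ref{lem:interface}(a). Consequently
\[
\ell(\eta h)=\int_B\sigma\nabla w\cdot\nabla h\dx=\int_M\sigma\nabla(\eta w)\cdot\nabla h\dx=0 ,
\]
since $h$ is a solution and $\eta w\in H^1_0(M)$.
\end{proof}

\subsection{Unique identifiability of the coefficients and the cavity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tilde marks the objects belonging to $(\tilde\sigma,\tilde a,\tilde D)$. Dividing \eqref{eq:data} by $t$ and using \eqref{eq:expansion}, we find that
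\begin{equation}\label{eq:Q}
Q(f)=\tilde Q(f)\qquad\text{for all }f\in C_c^\infty(\Gamma).
\end{equation}
Fix a nonconstant $f_0\ge0$ in $C_c^\infty(\Gamma)$, and put $h=v_{f_0}$ and $\tilde h=\tilde v_{f_0}$. These functions are positive by (E2), and neither is constant on any ball, by Lemma~\ref{lem:interface}(a). Let $G$ be the component of $M'\cap\tilde M'$ that contains $B_0$.

\medskip
\emph{Step 1: $\sigma=\tilde\sigma$ in $G$.}
Otherwise, apply Lemma~\ref{lem:interface}(b) to $q=\sigma-\tilde\sigma$. After interchanging the two triples if necessary, $q\ge0$ in $U\Subset G$ and $q>0$ in $B$. As $q=0$ outside $\Omega$, we may shrink $B$ so that $B\Subset U\cap\Omega$.

Choose a smooth function $\chi$ that equals $1$ near $\overline U\cup\p\Omega$ and $0$ near $\overline D\cup\overline{\tilde D}$. For $v=v_f\in\V$, the function $\chi v$, extended by zero, competes in Dirichlet's principle for $\tilde Q(f)$. Hence \eqref{eq:Q} gives
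\[
0\ \ge\ \int_M\sigma|\nabla v|^2\dx-\int_{\tilde M}\tilde\sigma|\nabla(\chi v)|^2\dx
\ \ge\ \int_Bq|\nabla v|^2\dx-C\norm v_{M\setminus U}^2 ,
\]
with $C$ independent of $v$. Inserting the sequence from Lemma~\ref{lem:runge} yields the contradiction $0\ge\int_Bq|\nabla h|^2\dx>0$.

\medskip
\emph{Step 2: $D=\tilde D$.}
Let $w=h-\tilde h$ in $G\cap\Omega$ and $w=0$ in $G\setminus\Omega$. Since $h$ and $\tilde h$ have the same trace on $\p\Omega$, we have $w\in H^1_{\rm loc}(G)$. For $\phi\in C_c^\infty(G)$ and $g=\phi|_{\p\Omega}\in C_c^\infty(\Gamma)$, Step~1 and the polarization of \eqref{eq:Q} give
\[
\int_G\sigma\nabla w\cdot\nabla\phi\dx
=\int_M\sigma\nabla h\cdot\nabla v_g\dx-\int_{\tilde M}\tilde\sigma\nabla\tilde h\cdot\nabla\tilde v_g\dx=0 .
\]
By Lemma~\ref{lem:interface}(a), $h=\tilde h$ in $G\cap\Omega$.

If $G\ne M'$, then the connected set $M'$ contains a point $p\in\p G$. Since $G$ is a component of $M'\cap\tilde M'$, this point is not in $\tilde M'$, so $p\in M\cap\p\tilde D$. But then (E2) gives $0<h(p)=\tilde h(p)=0$. Thus $G=M'$, and by symmetry $G=\tilde M'$. It follows that $D=\tilde D$ and that $\sigma=\tilde\sigma$ in $M$. In particular, $T$, $v_f$ and $h$ are the same for both triples.

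\medskip
\emph{Step 3: $a=\tilde a$.}
Otherwise, let $m\ge2$ be the least index for which $q:=(a_m-\tilde a_m)/m!$ is not zero. Fix $v=v_f\in\V$ and put $r_t=A(u_{tf})-\tilde A(\tilde u_{tf})$. By \eqref{eq:fixed}, $u_{tf}-\tilde u_{tf}=-Tr_t$. Uniformly in $x$, we have $(a-\tilde a)(x,y)=q(x)y^m+O(|y|^{m+1})$ and $\p_y\tilde a(x,y)=O(|y|)$. So \eqref{eq:expansion} and (E1) give, in $L^\infty(M)$,
\begin{align*}
r_t&=(A-\tilde A)(u_{tf})+\big(\tilde A(u_{tf})-\tilde A(\tilde u_{tf})\big)\\
&=t^mqv^m+O(t^{m+1})+O\big(t\norm{r_t}_\infty\big).
\end{align*}
Absorbing the last term shows that $\norm{r_t}_\infty=O(t^m)$, and then that $t^{-m}r_t\to qv^m$ in $L^\infty(M)$. On the other hand, $\int_Mr_tv\dx=0$ by \eqref{eq:data}, \eqref{eq:expansion} and \eqref{eq:Q}. Therefore
\[
\int_Mq\,v^{m+1}\dx=0\qquad\text{for all }v\in\V .
\]
Replacing $v$ by $h+sv$ and taking the coefficient of $s^2$, we get $\int_Mq\,h^{m-1}v^2\dx=0$.

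Now choose $U$ and $B$ for this $q$ exactly as in Step~1. Since $h$ is positive and bounded,
\[
0\ \ge\ \int_Bq\,h^{m-1}v^2\dx-C\norm v_{M\setminus U}^2\qquad\text{for all }v\in\V .
\]
Inserting the sequence from Lemma~\ref{lem:runge} yields $0\ge\int_Bq\,h^{m+1}\dx>0$. This contradiction completes the proof.
\end{proof}

\end{document}
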